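\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,proof}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mumall}{\ensuremath{\mu\mathsf{MALL}}}
\newcommand{\iso}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inl}{\mathtt{inj}_l\,}
\newcommand{\inr}{\mathtt{inj}_r\,}
\newcommand{\fold}{\mathtt{fold}\,}
\newcommand{\fix}{\mathbf{fix}\,}
\newcommand{\pv}[2]{\langle #1,#2\rangle}
\newcommand{\letin}[2]{\mathtt{let}\ #1=#2\ \mathtt{in}\ }
\newcommand{\OD}{\mathtt{OD}}
\newcommand{\Pos}{\mathtt{Pos}}
\newcommand{\Neg}{\mathtt{Neg}}
\newcommand{\Circ}{\mathtt{Circ}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\id}{\mathsf{id}}
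\newcommand{\red}{\rightsquigarrow}
\newcommand{\wl}{\mathsf{l}}
\newcommand{\wrr}{\mathsf{r}}
\newcommand{\wi}{\mathsf{i}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\wA}{\mathcal{A}}
\newcommand{\wC}{\mathcal{C}}

\title[A Short Proof of a Reversible Curry-Howard Correspondence]{A Short
Proof of the Curry-Howard Correspondence for Linear, Reversible Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chardonnet, Saurin and Valiron translate a linear, reversible language with
inductive types into the circular proofs of \mumall. Their theorem says that
the resulting derivations satisfy the bouncing validity criterion, that
cut-elimination simulates evaluation, and that a program and its inverse give
mutually inverse proofs. We give a simpler, self-contained proof of all three
statements. We read a set of clauses as a case tree and locate each variable
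by its address. Validity then comes down to the cancellation of one address
against its mirror image. Simulation follows from the same description of the
derivations, with no intermediate calculus of explicit substitutions.
\end{abstract}

\maketitle

\section{Introduction}

Recursive programs and circular proofs are both finite objects that refer
back to themselves, and both need a side condition to be meaningful. For a
program, one may ask that an argument decrease at each recursive call. For a
proof, one imposes a \emph{validity criterion} on the infinite branches of its
unfolding. A Curry-Howard correspondence between the two must turn the first
condition into the second, and must turn evaluation into cut-elimination.

Chardonnet, Saurin and Valiron~\cite{CSV} established such a correspondence
for reversible computation. Their programs, called \emph{isos}, descend from
Theseus~\cite{JS} and from the language of Sabry, Valiron and
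Vizzotto~\cite{SVV}. An iso $\omega:A\iso B$ is a set of linear
pattern-matching clauses, and its inverse $\omega^\bot$ is obtained by reading
them backwards. Their logic is \mumall, multiplicative additive linear logic
with fixed points, in its non-wellfounded form~\cite{BDS} and with the
\emph{bouncing} criterion of Baelde, Doumane, Kuperberg and
Saurin~\cite{BDKS}. An iso $\omega$ is sent to a derivation $\Circ(\omega)$
and a term $t$ to a derivation $\Pos(t)$. Writing $\to$ for evaluation and
$\red$ for cut reduction, the correspondence is as follows.

\begin{thm}[Curry-Howard correspondence]\label{thm:main}
Let $\omega:A\iso B$ be a closed, well-typed iso.
\begin{enumerate}
\item \emph{Validity.} $\Circ(\omega)$ is a circular derivation of
$A\vdash B$ that satisfies the bouncing validity criterion.
\item \emph{Simulation.} If $t$ is a closed, well-typed term and $t\to^*t'$,
then $\Pos(t)\red^*\Pos(t')$. In particular this applies to $t=\omega\,a$ for
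every closed value $a:A$.
\item \emph{Isomorphism.} The iso $\omega^\bot$ has type $B\iso A$, and for
all closed values $a:A$ and $b:B$,
\begin{align*}
\cut(\cut(\Pos(a),\Circ(\omega)),\Circ(\omega^\bot))&\red^*\Pos(a),\\
\cut(\cut(\Pos(b),\Circ(\omega^\bot)),\Circ(\omega))&\red^*\Pos(b).
\end{align*}
\end{enumerate}
\end{thm}

We know of no proof that departs from the original one. The sequel~\cite{CLV}
extends the language and studies its denotational semantics, and it quotes the
inversion theorem from the earlier work.

\subsection*{Contributions}
We prove Theorem~\ref{thm:main} from the definitions, using no lemma
of~\cite{CSV}. The translation is theirs, and so is the choice of the thread
that follows the decreasing argument. The simplifications are the following.
\begin{itemize}
\item \emph{Translation.} In~\cite{CSV}, pattern-matching is translated by a
function of five arguments, whose correctness rests on an invariant checked
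rule by rule. We observe that the clauses form a case tree, and that a case
tree already is a derivation.
\item \emph{Validity.} In~\cite{CSV}, the weight of each part of the thread is
bounded by a regular expression, and lengths and prefixes are then compared.
We show that the weight of each part is an address. The whole weight is the
word~\eqref{eq:weight}, in which the required decomposition can be read off.
\item \emph{Simulation.} In~\cite{CSV}, a second rewriting system with eleven
rules is introduced, compared with the first, and simulated case by case,
with permutations of the negative rules. We need none of this. A cut follows
one path in a case tree, and then the same path to an axiom that the thread
follows.
\item \emph{Inversion.} In~\cite{CSV}, a doubly indexed family of
substitutions is tracked through a clause. We use one substitution, which
describes the run in both directions. The same induction proves termination,
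which part~(3) needs and which the inversion lemma of~\cite{CSV} takes as a
hypothesis.
\end{itemize}

The tools are classical. Case trees go back to Augustsson~\cite{Aug} and to
Coquand's coverings~\cite{Coq}. Their reading as left rules, with matching as
cut-elimination, is developed by Cerrito and Kesner~\cite{CK} and by
Krishnaswami~\cite{Kri}. Addresses come from ludics~\cite{Gir} and are used
in~\cite{BDS,BDKS} to name formula occurrences. Reading a clause as a relation
that can be run either way is familiar in reversible programming; see for
instance~\cite{YAG}.

\subsection*{Organization of the paper}
Section~\ref{sec:logic} recalls the logic and its validity criterion.
Section~\ref{sec:isos} presents the language and proves that isos are total
and invertible. Section~\ref{sec:proofs} gives the translation and proves
Theorem~\ref{thm:main}.

\section{Technical Background}\label{sec:logic}

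\subsection{Derivations and cut reduction}
\emph{Types} are the closed formulas of the grammar
\[A,B::=\one\mid A\oplus B\mid A\otimes B\mid \mu X.A\mid X.\]
Linear negation exchanges $\one,\oplus,\otimes,\mu$ with
$\bot,\with,\parr,\nu$. The sequent $x_1:A_1,\dots,x_n:A_n\vdash B$ stands for
the one-sided \mumall{} sequent $\vdash A_1^\bot,\dots,A_n^\bot,B$. Hypotheses
are named, and derivations are taken up to renaming and exchange. We only need
the following rules, which keep their one-sided labels.
\[
\infer[\id]{x:A\vdash A}{}\qquad
\infer[\cut_x]{\Theta,\Gamma\vdash B}{\Theta\vdash A & x:A,\Gamma\vdash B}
\]
\[
\infer[\one]{\vdash\one}{}\qquad
\infer[\otimes]{\Theta_1,\Theta_2\vdash A_1\otimes A_2}
  {\Theta_1\vdash A_1 & \Theta_2\vdash A_2}\qquad
\infer[\oplus^k]{\Theta\vdash A_1\oplus A_2}{\Theta\vdash A_k}\qquad
\infer[\mu]{\Theta\vdash\mu X.A}{\Theta\vdash A[\mu X.A/X]}
\]
\[
\infer[\bot]{x:\one,\Gamma\vdash B}{\Gamma\vdash B}\qquad
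\infer[\parr]{x:A_1\otimes A_2,\Gamma\vdash B}{y:A_1,z:A_2,\Gamma\vdash B}
\]
\[
\infer[\with]{x:A_1\oplus A_2,\Gamma\vdash B}
  {y:A_1,\Gamma\vdash B & z:A_2,\Gamma\vdash B}\qquad
\infer[\nu]{x:\mu X.A,\Gamma\vdash B}{y:A[\mu X.A/X],\Gamma\vdash B}
\]
The second line contains the \emph{right rules} and the last two the
\emph{left rules}. A \emph{derivation}, or pre-proof, is a possibly infinite
tree of rules. It is \emph{circular} if it has finitely many distinct
subtrees. We write $r(\pi_1,\dots,\pi_n)$ for the derivation that ends with
rule $r$ and has premises $\pi_1,\dots,\pi_n$.

We use the following standard cut reductions, in any subtree. All of them are
used in~\cite{CSV}.
\begin{itemize}
\item \emph{Axiom:} $\cut(\pi,\id)\red\pi$.
\item \emph{Key cases:}
\begin{align*}
\cut(\one,\bot(\pi))&\red\pi,&
\cut(\otimes(\pi_1,\pi_2),\parr(\pi))&\red\cut(\pi_1,\cut(\pi_2,\pi)),\\
\cut(\mu(\pi),\nu(\pi'))&\red\cut(\pi,\pi'),&
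\cut(\oplus^k(\pi),\with(\pi_1,\pi_2))&\red\cut(\pi,\pi_k).
\end{align*}
\item \emph{Commutation:} if $\pi'$ ends with one of
$\oplus^k,\otimes,\mu,\parr,\cut$ and passes the hypothesis $x$ unchanged to a
premise, then the cut in $\cut_x(\pi,\pi')$ moves into that premise.
\end{itemize}

\subsection{Bouncing validity}
We recall the criterion of~\cite{BDKS} in the form, without slices, for
which~\cite{CSV} states its theorem.

\begin{defi}[Pre-thread and weight]
A \emph{pre-thread} is a walk through the formula occurrences of a derivation.
Each step carries a letter, and the resulting word is the \emph{weight} of the
walk.
\begin{itemize}
\item Going up through a rule, the letter is $\wW$ if the formula followed is
not principal. Otherwise it is $\wl$, $\wrr$ or $\wi$, according as the walk
passes to the left subformula, the right subformula or the unfolding.
\item Going down, the corresponding letters are
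$\wW,\bar\wl,\bar\wrr,\bar\wi$.
\item A walk that reaches an axiom going up may pass to the dual formula and
turn down, with letter $\wA$. A walk that reaches a cut formula going down may
pass to the dual formula and turn up, with letter $\wC$.
\end{itemize}
\end{defi}

\begin{defi}[Thread]
Define two sets of words, where $c$ ranges over $\{\wl,\wrr,\wi\}$:
\[
\mathfrak B::=\wC\mid\mathfrak B\,\wW^*\wA\,\wW^*\mathfrak B\mid
\bar c\,\wW^*\mathfrak B\,\wW^*c,
\qquad
\mathfrak H::=\epsilon\mid\wA\,\wW^*\mathfrak B.
\]
A \emph{thread} is a pre-thread made of consecutive segments
$H_0,V_0,H_1,V_1,\dots$, where each $H_n$ has weight in $\mathfrak H$, each
$V_n$ uses only the letters $\wl,\wrr,\wi,\wW$, and only $H_0$ and a final
$V_n$ may be empty. The $V_n$ form the \emph{visible part}. We call a visible
step \emph{active} if its letter is not $\wW$.
\end{defi}

\begin{defi}[Validity]
Suppose that a thread has infinitely many active steps. The formulas they
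decompose form a sequence in which each is an immediate subformula or the
unfolding of the previous one. Among the formulas that recur infinitely often
there is a least one for the subformula order. The thread is \emph{valid} if
this \emph{minimal formula} is a $\nu$-formula.

A derivation is \emph{valid} if, for each infinite branch, some valid thread
starts at a sequent of the branch and has its visible part in the branch.
\end{defi}

A segment $V_n$ that is followed by $H_{n+1}$ ends at an axiom, and an axiom
lies on no infinite branch. So the last condition must be understood, as it is
in the examples of~\cite{BDKS,CSV}, to allow a final run of $\wW$-steps from
the branch to that axiom.

Write $u\approx u'$ when two words agree after erasing $\wW$. Explicit
exchange rules would only add letters $\wW$, so they make no difference below.
An \emph{address} is a word $\alpha=c_1\cdots c_k$ over $\{\wl,\wrr,\wi\}$,
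and its \emph{mirror image} is $\bar\alpha=\bar c_k\cdots\bar c_1$.

\begin{lem}[Cancellation]\label{lem:cancel}
If $u\approx\wA\,\bar\alpha\,\wC\,\alpha$ and $u$ neither begins nor ends with
$\wW$, then $u\in\mathfrak H$.
\end{lem}
\begin{proof}
It suffices to show that a word $u'\approx\bar\alpha\,\wC\,\alpha$ that
neither begins nor ends with $\wW$ is in $\mathfrak B$. If $\alpha$ is empty,
then $u'=\wC$. If $\alpha=\alpha'c$, then
$\bar\alpha\,\wC\,\alpha=\bar c\,(\bar{\alpha}'\wC\,\alpha')\,c$, and
induction gives $u'\in\bar c\,\wW^*\mathfrak B\,\wW^*c$.
\end{proof}

\section{First-order Isos}\label{sec:isos}

\subsection{Terms and types}
The language of~\cite{CSV} has the following syntax.
\begin{alignat*}{2}
&\text{(Values)}&\quad v&::=()\mid x\mid\inl v\mid\inr v\mid\pv{v}{v'}
  \mid\fold v\\
&\text{(Patterns)}& p,q&::=x\mid\pv{p}{q}\\
&\text{(Expressions)}& e&::=v\mid\letin{q}{\omega\,p}e\\
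&\text{(Isos)}& \omega&::=f\mid\{v_j\iso e_j\}_j
  \mid\fix f.\{v_j\iso e_j\}_j\\
&\text{(Terms)}& t&::=()\mid x\mid\inl t\mid\inr t\mid\pv{t}{t'}\mid\fold t
  \mid\omega\,t\mid\letin{p}{t}t'
\end{alignat*}
Bound variables are kept distinct, and $a,b$ denote closed values. Every
clause has the form
\begin{equation}\label{eq:clause}
v\ \iso\ \letin{q_1}{\omega_1\,p_1}\cdots\ \letin{q_n}{\omega_n\,p_n}v'.
\end{equation}
We call $v$ its \emph{input} and $v'$ its \emph{output}.

A subterm of a value has an address, read from the root: $\wl$ for entering
$\inl$ or a first component, $\wrr$ for entering $\inr$ or a second component,
and $\wi$ for entering $\fold$. For example, $x$ has address $\wrr\,\wi\,\wl$
in $\pv{y}{\fold(\inl x)}$.

\subsection{Typing system}
Terms are typed linearly. We have $x:A\vdash x:A$, and the constructors $()$,
$\pv{-}{-}$, $\inl$, $\inr$, $\fold$ are typed by the right rules $\one$,
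$\otimes$, $\oplus^1$, $\oplus^2$, $\mu$. The two remaining rules are
\[
\infer{\Theta\vdash\omega\,t:B}{\omega:A\iso B & \Theta\vdash t:A}
\qquad
\infer{\Theta,\Gamma\vdash\letin{p}{t}t':B}
 {\Theta\vdash t:A & \Theta_p\vdash p:A & \Theta_p,\Gamma\vdash t':B}
\]
where $\Theta_v$ denotes the typed variables of a value $v$. From now on every
term is well typed and comes with its typing derivation.

\begin{defi}[Orthogonal decomposition]
The predicate $\OD_A$ on sets of values, taken up to renaming of variables, is
generated by the following rules.
\begin{itemize}
\item $\OD_A(\{x\})$ and $\OD_\one(\{()\})$.
\item If $\OD_A(S)$ and $\OD_B(T)$, then $\OD_{A\oplus B}(\inl S\cup\inr T)$.
\item If $\OD_{A[\mu X.A/X]}(S)$, then $\OD_{\mu X.A}(\fold S)$.
\item If $\OD_A(S)$, and $\OD_B(T_v)$ for each $v\in S$, then
$\OD_{A\otimes B}(\{\pv vw\mid v\in S,\ w\in T_v\})$. There is a symmetric
rule that starts from the second component.
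\end{itemize}
\end{defi}

The iso $\{v_j\iso e_j\}_j$ has type $A\iso B$ if $\Theta_{v_j}\vdash v_j:A$
and $\Theta_{v_j}\vdash e_j:B$ for all $j$, and if its inputs and its outputs
enumerate, without repetition, sets satisfying $\OD_A$ and $\OD_B$
respectively. The iso $\fix f.\omega$ has type $A\iso B$ if $\omega$ has that
type under the sole assumption $f:A\iso B$, and if the following condition
holds.

\begin{defi}[Structural recursion]\label{def:rec}
The variable $f$ occurs only as one of the $\omega_k$ in
clauses~\eqref{eq:clause} of $\omega$. Moreover, there are addresses $\alpha$
and $\alpha'$ such that, in every clause and whenever $\omega_k=f$:
\begin{enumerate}
\item $p_k$ has a variable at address $\alpha$, and this variable has address
$\alpha\beta$ in $v$ for some $\beta\ne\epsilon$;
\item $q_k$ has a variable at address $\alpha'$, and this variable has address
$\alpha'\beta'$ in $v'$ for some $\beta'\ne\epsilon$.
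\end{enumerate}
\end{defi}

\begin{rem}
The definition in~\cite{CSV} implies this one. There, inputs and arguments of
$f$ are $m$-tuples, and for a fixed $j$ the $j$-th variable of each argument
is a strict subterm of the $j$-th component of the input. This is~(1), with
$\alpha=\wrr^{j-1}\wl$ if $j<m$ and $\alpha=\wrr^{m-1}$ if $j=m$. The
condition on outputs gives~(2) in the same way. Occurrences of $f$ inside
nested isos are excluded there too. We drop the other requirements, such as
those on base cases, so our results cover every iso of~\cite{CSV}.
\end{rem}

When speaking of the clauses of a closed iso $\omega=\fix f.\omega'$, we read
$f$ as $\omega$. Thus, in a clause of any closed iso $\omega$,
\begin{equation}\label{eq:callee}
\text{each $\omega_k$ is either a smaller closed iso or $\omega$ itself.}
\end{equation}

\subsection{Case trees}
To \emph{split} a variable $x$ of a value is to replace it by $()$ if $x$ has
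type $\one$, by $\pv yz$ if its type is a tensor, by $\fold y$ if its type is
inductive, and by each of $\inl y$ and $\inr z$ if its type is a sum. Here $y$
and $z$ are fresh, and the last case produces two values.

\begin{defi}[Case tree]
A \emph{case tree} of type $A$ is a finite tree of values of type $A$. Its
root is a variable, and the children of an inner node are obtained by
splitting one variable of that node.
\end{defi}

A pattern is the only leaf of a case tree that splits only tensors. We say
that $a$ \emph{matches} $v$ if $a=\sigma(v)$ for a substitution $\sigma$ of
closed values for the variables of $v$. Such a $\sigma$ is unique.

\begin{lem}[Case trees]\label{lem:tree}
If $\OD_A(S)$, then $S$ is the set of leaves of a case tree. In a case tree of
type $A$, the nodes matched by a closed value $a:A$ form a single path from
the root to a leaf.
\end{lem}
\begin{proof}
The first claim is by induction on $\OD$. For $\{x\}$, take the one-node tree.
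Otherwise split the root, which settles the case of $\one$. For $\oplus$ and
$\mu$, continue on the new variables with the trees given by induction. For
$\otimes$, follow the tree of $S$ on the first component, which leads to the
nodes $\pv vz$ for $v\in S$, and then follow the tree of $T_v$ on $z$. The
other tensor rule is symmetric.

For the second claim, $a$ matches the root, and if it matches a node then it
matches the parent. If $a=\sigma(u)$ and $u$ is split on $x$, then the head
constructor of $\sigma(x)$ selects exactly one child matched by $a$.
\end{proof}

\subsection{Operational semantics}
Closed terms are evaluated by the rules
\begin{alignat*}{2}
\{v_j\iso e_j\}_j\ a&\to\sigma(e_j)&\qquad&\text{if }\sigma(v_j)=a,\\
\letin{p}{a}t&\to\sigma(t)&&\text{if }\sigma(p)=a,\\
(\fix f.\omega)\,a&\to\omega[\fix f.\omega/f]\ a,
\end{alignat*}
applied in the contexts
\[
C::=[\,]\mid\inl C\mid\inr C\mid\fold C\mid\pv Ct\mid\pv aC\mid\omega\,C
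\mid\letin{p}{C}t.
\]
Evaluation preserves types, since substitution grafts typing derivations onto
leaves of the same type. It is deterministic by Lemma~\ref{lem:tree}.

\subsection{Inversion}
Let $f^\bot=f$ and $(\fix f.\omega)^\bot=\fix f.\omega^\bot$. A set of clauses
is inverted by replacing each clause~\eqref{eq:clause} with
\[
v'\ \iso\ \letin{p_n}{\omega_n^\bot\,q_n}\cdots\
\letin{p_1}{\omega_1^\bot\,q_1}v.
\]
Clearly $\omega^{\bot\bot}=\omega$.

\begin{lem}[Typing of the inverse]\label{lem:invtype}
If $\omega:A\iso B$, then $\omega^\bot:B\iso A$, where the type assumed for a
free iso-variable is reversed as well.
\end{lem}
\begin{proof}
We use induction on $\omega$. In the list $v,p_1,q_1,\dots,p_n,q_n,v'$ of a
clause, call $v$ and the $q_k$ \emph{binders}, and call the $p_k$ and $v'$
\emph{uses}. The clause is well typed exactly when two conditions hold. First,
each variable occurs exactly twice, in a binder and in a later use. Second,
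the variables can be typed so that $v:A$, $v':B$, and each $\omega_k$ goes
from the type of $p_k$ to that of $q_k$. Inversion reverses the list and swaps
binders with uses, so it preserves both conditions. It also swaps the two
$\OD$ conditions, and the two halves of Definition~\ref{def:rec}.
\end{proof}

\begin{thm}[Totality and inversion]\label{thm:inv}
For every closed iso $\omega:A\iso B$ and closed value $a:A$, there is a
closed value $b:B$ such that $\omega\,a\to^*b$ and $\omega^\bot\,b\to^*a$.
\end{thm}
\begin{proof}
We use induction on the size of $\omega$. For recursive $\omega$, we use a
secondary induction on the size of the subterm of $a$ at the address $\alpha$
of Definition~\ref{def:rec}, counted as $0$ if there is none.

By Lemma~\ref{lem:tree}, $a=\rho(v)$ for some clause~\eqref{eq:clause} and
substitution $\rho$. We extend $\rho$ to $q_1,\dots,q_n$ in turn. At stage $k$
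it is defined on $p_k$, and the induction hypothesis applies to $\omega_k$ and
$\rho(p_k)$. Indeed, by~\eqref{eq:callee} either $\omega_k$ is smaller, or
$\omega_k=\omega$ and the subterm of $\rho(p_k)$ at $\alpha$ is the subterm of
$a$ at $\alpha\beta$, with $\beta\ne\epsilon$. The value it provides matches
the pattern $q_k$, and we let $\rho(q_k)$ be this value. Finally let
$b=\rho(v')$. Then
\[
\rho(v)=a,\qquad\rho(v')=b,\qquad
\omega_k\,\rho(p_k)\to^*\rho(q_k),\qquad
\omega_k^\bot\,\rho(q_k)\to^*\rho(p_k)\quad(1\le k\le n).
\]
So, when the clause is run on $a$, each successive binder is matched against
its own image under $\rho$, and the result is $b$. For the same reason, the
inverted clause run on $b$ returns $a$.
\end{proof}

\section{Proof-Theoretical Content}\label{sec:proofs}

\subsection{Translating isos into derivations}
Consider a case tree of type $A$ with leaves $v_j$, and derivations $\pi_j$ of
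$\Theta_{v_j},\Gamma\vdash B$. Label each node $u$ with the sequent
$\Theta_u,\Gamma\vdash B$. The four kinds of split are then exactly the four
left rules. Placing each $\pi_j$ on its leaf gives a derivation of
$A,\Gamma\vdash B$, which we write $\Neg(v_j\mapsto\pi_j)_j$. We fix one case
tree for each pattern and, by Lemma~\ref{lem:tree}, one for each set
satisfying $\OD$.

\begin{defi}[Translation]\label{def:trans}
$\Pos$ sends a variable to $\id$ and each constructor to its right rule. For
instance, $\Pos(\pv{t}{t'})=\otimes(\Pos(t),\Pos(t'))$. For the other terms,
and for closed isos,
\begin{align*}
\Pos(\omega\,t)&=\cut(\Pos(t),\Circ(\omega)),\\
\Pos(\letin{p}{t}t')&=\cut(\Pos(t),\Neg(p\mapsto\Pos(t'))),\\
\Circ(\{v_j\iso e_j\}_j)&=\Neg(v_j\mapsto\Pos(e_j))_j,\\
\Circ(\fix f.\omega)&=\Circ(\omega[\fix f.\omega/f]).
\end{align*}
\end{defi}

These equations present $\Circ(\omega)$ as a finite tree whose open leaves are
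right premises of cuts. By~\eqref{eq:callee}, each open leaf receives either
the translation of a smaller closed iso or $\Circ(\omega)$ itself. By
induction on size, they therefore determine a unique derivation, and it is
circular.

\begin{rem}
Drawing the copies of $\Circ(\omega)$ as back-edges gives the finite
representation of~\cite{CSV}. That paper splits components from left to right.
Whenever this procedure succeeds it builds a case tree, and choosing that tree
makes the two translations agree. It can get stuck: the set
\[
\{\pv{x}{\inl()},\ \pv{\inl()}{\inr()},\ \pv{\inr()}{\inr()}\}
\]
satisfies $\OD$, but its second component has to be split first. Our
translation is defined on all well-typed isos, and the proofs below work for
any choice of trees.
\end{rem}

The next lemma is used for both validity and simulation.

\begin{lem}[Following a variable]\label{lem:follow}\leavevmode
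\begin{enumerate}
\item If $x$ is free in $t$, the hypothesis $x$ is passed up unchanged in
$\Pos(t)$, through finitely many rules among
$\oplus^k,\otimes,\mu,\parr,\cut$, to the axiom that translates the occurrence
of $x$.
\item If $x$ has address $\alpha$ in a value $v$, the walk in $\Pos(v)$ from
the right-hand formula of that axiom down to the right-hand formula of the
conclusion has weight $\approx\bar\alpha$.
\item If $x$ has address $\alpha$ in a leaf $v$ of a case tree, the walk in
$\Neg$ from the root hypothesis up to the hypothesis $x$ at that leaf has
weight $\approx\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is by induction on $t$. By linearity, $x$ is free in exactly one immediate
subterm of a compound term, and it is passed to the translation of that
subterm. The rules $\parr$ of a $\mathtt{let}$ act only on the bound pattern,
and a premise $\Circ(\omega)$ receives no free variable.

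For (2), the walk crosses the constructors that surround $x$, from the
innermost to the outermost, and each contributes its barred letter.

For (3), at each node the walk follows the variable whose address is a prefix
of $\alpha$. Splitting this variable contributes the next letter of $\alpha$.
Splitting any other contributes $\wW$.
\end{proof}

\subsection{Validity of the translation}

\begin{thm}[Validity]\label{thm:valid}
For every closed iso $\omega$, the derivation $\Circ(\omega)$ is valid.
\end{thm}
\begin{proof}
We use induction on the size of $\omega$. Take an infinite branch. If it
enters the translation of a smaller closed iso, the induction hypothesis
provides the thread. Otherwise $\omega$ is recursive, and the branch visits
the roots $s_0,s_1,\dots$ of successive copies of $\Circ(\omega)$. From $s_n$
it climbs the case tree to an input $v_n$, continues to the cut that
translates a recursive call on some pattern $p_n$, and takes the right premise
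$s_{n+1}$ of that cut. By Definition~\ref{def:rec}, the variable $x_n$ at
address $\alpha$ in $p_n$ has an address $\alpha\beta_n$ in $v_n$, where
$\beta_n\ne\epsilon$ and $\alpha$ does not depend on $n$.

Start at the hypothesis of $s_n$. Go up to $x_n$ at the leaf $v_n$, and on to
the axiom of $x_n$, which lies in the left premise $\Pos(p_n)$ of the cut.
Bounce, go down to the conclusion of $\Pos(p_n)$, and bounce on the cut. This
walk ends at the hypothesis of $s_{n+1}$, and by Lemma~\ref{lem:follow} its
weight is $\approx\alpha\,\beta_n\,\wA\,\bar\alpha\,\wC$. Joining these walks
gives a pre-thread whose weight, with $\wW$ erased, is
\begin{equation}\label{eq:weight}
\alpha\,\beta_0\ \underbrace{\wA\,\bar\alpha\,\wC\,\alpha}_{H_1}\ \beta_1\
\underbrace{\wA\,\bar\alpha\,\wC\,\alpha}_{H_2}\ \beta_2\ \cdots
\end{equation}
Let $H_n$ run from the first to the last letter of the $n$-th brace, let $H_0$
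be empty, and let the $V_n$ be the segments in between. By
Lemma~\ref{lem:cancel}, this is a thread. Each $V_n$ has an active step,
because $\beta_n\ne\epsilon$. Each $V_n$ stays on the branch, except for its
final $\wW$-steps into $\Pos(p_n)$.

The minimal formula is a fixed point: if it were binary, one of its immediate
subformulas would also recur infinitely often. Visible formulas are
hypotheses, that is, negations of types, so they contain no $\mu$. The minimal
formula is therefore a $\nu$-formula.
\end{proof}

\begin{exa}
Let $N=\mu X.\one\oplus X$ and $\omega:A\iso A$. The following iso of type
$A\otimes N\iso A\otimes N$ iterates $\omega$:
\[
\fix f.\left\{
\begin{array}{lcl}
\pv{x}{\fold(\inl())}&\iso&\pv{x}{\fold(\inl())}\\
\pv{x}{\fold(\inr n)}&\iso&\letin{y}{\omega\,x}\\
&&\letin{\pv{z}{m}}{f\,\pv{y}{n}}\pv{z}{\fold(\inr m)}
\end{array}\right\}
\]
The variable $n$ has address $\wrr$ in $\pv yn$ and address $\wrr\,\wi\,\wrr$
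in the input. On the branch that always takes the recursive call,
\eqref{eq:weight} reads
$\wrr\,\wi\wrr\,(\wA\bar\wrr\wC\wrr)\,\wi\wrr\,(\wA\bar\wrr\wC\wrr)\cdots$.
The active steps strip one successor at each call, and the minimal formula is
$N^\bot$.
\end{exa}

\subsection{Proof simulation}
Let $\sigma=\{x_1\mapsto a_1,\dots,x_k\mapsto a_k\}$, and let $\pi$ have
hypotheses $x_1,\dots,x_k$ of the corresponding types. We write
\[
\sigma\cdot\pi=\cut_{x_1}(\Pos(a_1),\ \dots\ \cut_{x_k}(\Pos(a_k),\pi)\dots).
\]
The order of these cuts does not matter, since commutations lead from any
order to any other.

\begin{lem}[Matching]\label{lem:match}
If $\sigma(v_k)=a$, then
$\cut(\Pos(a),\Neg(v_j\mapsto\pi_j)_j)\red^*\sigma\cdot\pi_k$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:tree}, the nodes matched by $a$ form the path from the root
to $v_k$. For a node $u$ on this path, let $\sigma_u$ satisfy
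$\sigma_u(u)=a$, and let $N_u$ be the subderivation rooted at $u$. Then
$\sigma_u\cdot N_u$ is the left-hand side of the claim at the root, and the
right-hand side at the leaf.

Suppose that $u$ is split on $x$ and that $u'$ is the next node. Move the cut
on $x$ to the top of the stack of cuts. Its premises end with the right rule
for the head constructor of $\sigma_u(x)$ and with the left rule on $x$. The
key case selects $N_{u'}$ and cuts it against the arguments of that
constructor. Hence $\sigma_u\cdot N_u\red^*\sigma_{u'}\cdot N_{u'}$.
\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
If the domain of $\sigma$ is the set of free variables of $t$, then
$\sigma\cdot\Pos(t)\red^*\Pos(\sigma(t))$.
\end{lem}
\begin{proof}
Consider the topmost cut of the stack, $\cut_x(\Pos(a),\Pos(t))$. By
Lemma~\ref{lem:follow}(1), commutations carry it to the axiom of $x$, where it
reduces to $\Pos(a)$. The effect on $\Pos(t)$ is to replace that axiom by
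$\Pos(a)$ and to erase the hypothesis $x$ below it. The result is
$\Pos(t[a/x])$. Repeat with the remaining cuts.
\end{proof}

\begin{thm}[Simulation]\label{thm:sim}
If $t$ is closed and $t\to t'$, then $\Pos(t)\red^*\Pos(t')$.
\end{thm}
\begin{proof}
Since $\Pos(C[t])$ is $\Pos(t)$ placed in a derivation context that depends
only on $C$, we may assume that $t$ is the redex. Unfolding a fixed point does
not change the translation, by Definition~\ref{def:trans}. For an iso applied
to $a=\sigma(v_k)$, Lemmas~\ref{lem:match} and~\ref{lem:subst} give
\[
\Pos(\{v_j\iso e_j\}_j\ a)\ \red^*\ \sigma\cdot\Pos(e_k)\ \red^*\
\Pos(\sigma(e_k)).
\]
A $\mathtt{let}$ is the same case with a single leaf.
\end{proof}

The middle derivation above is
$\Pos(\letin{x_1}{a_1}\cdots\letin{x_m}{a_m}e_k)$, where
$\sigma=\{x_1\mapsto a_1,\dots,x_m\mapsto a_m\}$. So we also obtain the
two-stage form in which~\cite{CSV} states this reduction.

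\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) follow from Theorems~\ref{thm:valid} and~\ref{thm:sim}.
For~(3), $\omega^\bot$ is well typed by Lemma~\ref{lem:invtype}. The first
derivation is $\Pos(\omega^\bot(\omega\,a))$. By Theorem~\ref{thm:inv} we have
$\omega^\bot(\omega\,a)\to^*a$, so by~(2) it reduces to $\Pos(a)$. The second
reduction is the first one applied to $\omega^\bot$.
\end{proof}

\section{Conclusion}

\subsection*{Summary of the contribution}
We have reproved the correspondence of~\cite{CSV} from two observations. The
clauses of an iso form a tree of left rules, and a walk along a variable
spells the address of that variable. A recursive call repays the prefix
$\alpha$ and leaves a nonempty suffix $\beta$. This suffix makes both the
thread progress and the program terminate.

\subsection*{Future work}
As in~\cite{CSV}, the two proofs are shown to be inverse on closed values.
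Whether their composite reduces to an expansion of the axiom is a question
raised there, and we do not address it.

\end{document}
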